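\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Cob}{\mathcal C_\theta}
\newcommand{\ttw}{\tilde\tau}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Index}{index}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Map}{Map}
\newenvironment{statement}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newenvironment{rem}[1]{\par\medskip\noindent\textit{Remark #1.}\ }{\par\medskip}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1.}\ }

\title{Torsion in the Odd Dimensional Lefschetz Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

An orientation-reversing involution of an odd dimensional spin manifold, once lifted to spinors, grades the spinor fields, and the Dirac operator is odd for this grading. Prompted by an anomaly computation of Ho\v rava and Witten~\cite{HW}, Freed~\cite{F1} expressed the resulting index in terms of the fixed point set. For a family parametrized by~$Z$ his formula holds in $K(Z)[\frac12]$ when the normal bundle is trivial, and rationally when it is orientable. He expected that the index in $K(Z)$ itself has no fixed-point formula. The later proofs and extensions known to us, such as \cite{W} and~\cite{LW}, compute numerical indices and characteristic forms, which do not see torsion. Here we determine how much of the index the fixed points do see. Let $n$ be the dimension of the fibers, $d$ that of~$Z$, and put
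\[
e=\Bigl\lceil \frac{n+d}2\Bigr\rceil .
\]
Theorem~A is a fixed-point formula for $2^e$ times the index. It holds exactly in $K(Z)$, for any Dirac operator, with no hypothesis on the normal bundle. Theorem~B shows that the exponent cannot be lowered: there are families with \emph{no} fixed points whose index has order exactly~$2^e$. We construct them for every $d\ge2$, for the spin$^c$ Dirac operator if $n\ge5$, and for the uncoupled spin Dirac operator if $n\ge11$. This confirms Freed's expectation in a sharp form. We also show that every 2-primary torsion class, on any~$Z$, is the index of a family without fixed points.

The proof of Theorem~A combines Freed's device for making the Dirac operator equivariant with a deformation of the symbol in the manner of Witten~\cite{Wi}. Its powers of~2 are dimensions of Clifford modules. They have precedents in the work of Atiyah and Bott on involutions~\cite{AB}, and in Gilkey's computation~\cite{G} that the eta invariant of $\RR P^{2k}$ has order~$2^{k+1}$. (Without fixed points the quotient is a family of pin or pin$^c$ manifolds; see~\cite{F2} for their index theory.) Theorem~B is harder, and it relies on the theorem of Galatius and Randal-Williams~\cite{GR} on moduli spaces of \emph{even} dimensional manifolds. We work throughout in complex $K$-theory and do not treat real operators. The low dimensional cases left open are listed in Remark~2.2.

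\section*{\S1\quad An integral Lefschetz formula}

Let $X\to Z$ be a family of closed oriented Riemannian manifolds of odd dimension~$n$. The parameter space is a compact manifold, possibly with boundary, and we write $\dim Z\le d$ if it has the homotopy type of a finite complex of dimension at most~$d$. Every finite complex thickens to such a manifold, so we also use finite complexes as parameter spaces. Tangent and normal bundles are always taken along the fibers.

Let $D_X$ be a family of self-adjoint Dirac operators on a Clifford module $S\to X$, for instance the spin or spin$^c$ Dirac operator coupled to a vector bundle. Its symbol $c(\xi)$ is self-adjoint, with $c(\xi)^2=|\xi|^2$. Let $\tau$ be a fiberwise orientation-reversing isometric involution, with a unitary lift $\ttw$ to $S$ such that
\[
\ttw^2=1,\qquad D_X\ttw=-\ttw D_X. \tag{1.1}
\]
Write $S^\pm(X)$ for the $\pm1$-eigenspaces of $\ttw$ on sections. The object of study is
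\[
\ind(X)=\Index\bigl[D_X\colon S^+(X)\longrightarrow S^-(X)\bigr]\in K(Z). \tag{1.2}
\]

Each component $F$ of $\Fix(\tau)$ is a family of closed manifolds, and $\tau$ acts as $-1$ on its normal bundle~$N_F$. Call a continuous map $f\colon X\to\RR^{2e+1}$ a \emph{defining map} if $f(\tau x)=-f(x)$, if $f^{-1}(0)=\Fix(\tau)$, and if on a tubular neighborhood of each $F$ it is given by an isometric embedding of $N_F$ in the trivial bundle $F\times\RR^{2e+1}$.

\begin{statement}{Lemma 1.3}
Suppose $\dim Z\le d$ and $2e\ge n+d$. Then each $N_F$ has an isometric embedding in $F\times\RR^{2e+1}$, unique up to homotopy, and any choice of these embeddings extends to a defining map.
\end{statement}

\begin{proof}
Let $F$ have codimension~$m$. By the Leray--Serre spectral sequence its cohomology, with any local coefficients, vanishes above degree $n-m+d\le 2e-m$. The Stiefel manifold of $m$-frames in $\RR^{2e+1}$ is $(2e-m)$-connected. So there is no obstruction to the existence or uniqueness of the embedding.

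Remove from $X$ the open unit disk bundles of the~$N_F$, and let $M$ be the quotient of the remainder by~$\tau$. We must extend a section of an $S^{2e}$-bundle from the fiberwise boundary $\partial M$ to~$M$. The obstructions lie in $H^{i+1}(M,\partial M;\pi_iS^{2e})$ for $i\ge2e$, with local coefficients. These groups vanish because $i+1>n+d$.
\end{proof}

Let $\Delta$ be an irreducible complex Clifford module for $\RR^{2e+1}$. It has dimension~$2^e$, and its Clifford multiplication $\gamma(v)$ is self-adjoint with $\gamma(v)^2=|v|^2$. Given the embedding of~$N_F$, a normal vector $\nu$ acts on $S|_F\otimes\Delta$ in two ways, by $c(\nu)$ on the first factor and by $\gamma(\nu)$ on the second. Set
\[
E_F^\pm=\bigl\{\psi\in S|_F\otimes\Delta:\ \ttw\psi=\pm\psi,\ \ c(\nu)\psi=\mp\gamma(\nu)\psi\ \text{ for all }\nu\in N_F\bigr\}. \tag{1.4}
\]
If $\xi$ is tangent to~$F$, then $c(\xi)$ anticommutes with $\ttw$ and $c(\nu)$ and commutes with $\gamma(\nu)$. It therefore exchanges $E_F^+$ and~$E_F^-$. So $E_F^+\oplus E_F^-$ is a graded Clifford module on~$F$, whether or not $F$ is orientable, and it has a Dirac operator~$D_F$.

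\begin{statement}{Theorem A}
Let $X\to Z$ be a family of closed manifolds of odd dimension~$n$, with a Dirac operator, an involution and a lift satisfying~(1.1). Suppose $\dim Z\le d$ and $2e\ge n+d$. Then
\[
2^e\,\ind(X)=\sum_F\Index\bigl[D_F\colon C^\infty(E_F^+)\longrightarrow C^\infty(E_F^-)\bigr]\quad\text{in }K(Z), \tag{1.5}
\]
where $F$ runs over the components of $\Fix(\tau)$. The same formula holds for every $e\ge0$ for which there is a defining map $X\to\RR^{2e+1}$, using the embeddings which that map determines.
\end{statement}

By Lemma~1.3, when $2e\ge n+d$ the right side depends only on the germ of the data along $\Fix(\tau)$. Two remarks compare (1.5) with the results of~\cite{F1}.

\begin{rem}{1.6}
Suppose that $S$ is the spinor bundle and that each $N_F$ is trivial, of rank $2r(F)+1$. Then $S|_F\cong S_F\otimes\CC^{2^{r(F)}}$, where $\ttw$ is the chirality operator of~$S_F$ \cite[(1.19), (1.20)]{F1}. Take $2e\ge n+d$, so that $e>r(F)$, and use a constant embedding of~$N_F$. The second condition in~(1.4) picks out a joint eigenspace of $2r(F)+1$ independent commuting involutions, so $E_F^\pm$ is the sum of $2^{e-r(F)-1}$ copies of~$S_F^\pm$. Thus
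\[
2^e\ind(X)=\sum_F2^{\,e-r(F)-1}\Index\bigl[D_F\colon S^+(F)\to S^-(F)\bigr]\quad\text{in }K(Z).
\]
Inverting~2 gives Theorem~A of~\cite{F1}.
\end{rem}

\begin{rem}{1.7}
In the Ho\v rava--Witten example $X=\RR/\ZZ\times Y$, with $\tau$ the reflection of the circle, $\sin2\pi x$ is a defining map with $e=0$. One fixed component contributes $D_Y$ and the other contributes nothing. This recovers the exact equation $\ind(X)=\Index D_Y$, which \cite[(2.11)]{F1} obtains from a boundary value problem.
\end{rem}

\begin{proof}[Proof of Theorem A]
By Lemma~1.3 it suffices to prove the last assertion, so let $f$ be a defining map. Let $G=\{1,g\}$. As in~\cite{F1}, let $g$ act by $\ttw$ on the domain of $D_X$ and by $-\ttw$ on its codomain. Then $D_X$ is equivariant, and $\ind(X)$ is the $G$-invariant part of its equivariant index. Write
\[
\Index^G\colon K_G(TX)\longrightarrow K(Z)
\]
for the invariant part of the equivariant index of a family of symbols. We use the Atiyah--Singer theorem \cite{AS1}, \cite{AS2} in the following form. If $i\colon F\to X$ is the inclusion of an invariant subfamily, then $\Index^G\circ\, i_!=\Index^G$. Here $i_!\colon K_G(TF)\to K_G(TX)$ is multiplication by the Thom class of $N_F\otimes\CC$, followed by extension from a tubular neighborhood.

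Grade $\mathcal V=S\otimes\Delta\otimes\CC^2$ by its last factor, and put
\[
\mathbf c(\xi)=c(\xi)\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\boldsymbol\gamma(v)=\gamma(v)\otimes\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
g=\ttw\otimes\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Then $\mathbf c$ and $\boldsymbol\gamma$ anticommute, $g\,\mathbf c(\xi)=\mathbf c(\tau\xi)\,g$, and $g\,\boldsymbol\gamma(v)=\boldsymbol\gamma(-v)\,g$. Hence
\[
P_s(x,\xi)=\mathbf c(\xi)+s\,\boldsymbol\gamma\bigl(f(x)\bigr),\qquad 0\le s\le1,
\]
is a homotopy of odd equivariant symbols, with $P_s^2=|\xi|^2+s^2|f(x)|^2$. Since $P_0$ is the sum of $2^e$ copies of the symbol of~$D_X$,
\[
2^e\ind(X)=\Index^G[P_1]. \tag{1.8}
\]
The symbol $P_1$ is invertible except where $\xi=0$ and $x\in\Fix(\tau)$. So its class is a sum of classes supported near the components~$F$.

Identify a neighborhood of $F$ with~$N_F$, and its tangent bundle with $TF\oplus N_F\oplus N_F$. With $\xi\in TF$, normal position~$\nu$ and normal momentum~$\nu'$, we have
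\[
P_1=\mathbf c(\xi)+\boldsymbol\gamma(\nu)+\mathbf c(\nu').
\]
The operators $a(\nu)=\frac12\bigl(\boldsymbol\gamma(\nu)+i\,\mathbf c(\nu)\bigr)$ and their adjoints satisfy the canonical anticommutation relations, and they anticommute with $g$ and with~$\mathbf c(\xi)$. Let $\mathcal V_0\subset\mathcal V|_F$ be the common kernel of the~$a(\nu)$. Applying the creation operators $a(\nu)^*$ gives an equivariant isomorphism of graded bundles
\[
{\textstyle\bigwedge^\bullet}(N_F\otimes\CC)\mathbin{\hat\otimes}\mathcal V_0\cong\mathcal V|_F .
\]
Since $\boldsymbol\gamma=a^*+a$ and $\mathbf c=i(a^*-a)$ on~$N_F$, this isomorphism identifies $\boldsymbol\gamma(\nu)+\mathbf c(\nu')$ with exterior multiplication by $\nu+i\nu'$ plus its adjoint. That is the Thom class of $N_F\otimes\CC$. The contribution of $F$ to $[P_1]$ is therefore $i_!$ of the symbol $\mathbf c(\xi)$ on~$\mathcal V_0$.

As $G$ acts trivially on~$F$, the invariant part of the index of this symbol is the index of its restriction to the $g$-invariant part of~$\mathcal V_0$. On the even part of~$\mathcal V$ the equations $g\psi=\psi$ and $a(\nu)\psi=0$ read $\ttw\psi=\psi$ and $c(\nu)\psi=-\gamma(\nu)\psi$. On the odd part they read $\ttw\psi=-\psi$ and $c(\nu)\psi=\gamma(\nu)\psi$. So the restriction is the symbol of~$D_F$ on $E_F^+\oplus E_F^-$, and (1.5) follows from~(1.8).
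\end{proof}

\section*{\S2\quad Involutions without fixed points}

If $\tau$ has no fixed points, Theorem~A says that $2^e\ind(X)=0$. The index itself need not vanish. For a first example take $X=S^d\times\RR/\ZZ$ over $Z=\RR P^d$, with $\tau(z,x)=(-z,-x)$ and $D_X=-i\,d/dx$ acting on functions. Each fiber is a pair of circles, and the kernel consists of the locally constant functions. So $\ind(X)=1-\ell$, where $\ell$ is the complexified tautological line bundle. This class has order $2^{\lfloor d/2\rfloor}$. In higher dimensions the full bound of Theorem~A is attained.

\begin{statement}{Theorem B}
Let $n$ be odd, $d\ge2$, and $e=\lceil(n+d)/2\rceil$. In each of the following cases there is a family $X\to Z$ of closed connected $n$-manifolds, with $\dim Z\le d$, which carries a fixed point free orientation-reversing involution and a lift satisfying~(1.1), and for which $\ind(X)$ has order exactly~$2^e$:
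\begin{enumerate}
\item[(i)] $n\ge11$, and $D_X$ is the uncoupled Dirac operator of a spin structure on~$TX$;
\item[(ii)] $n\ge5$, and $D_X$ is the Dirac operator of a spin$^c$ structure on~$TX$;
\item[(iii)] $n=3$, $d\equiv2,3\pmod 4$, and $D_X$ is as in~(ii).
\end{enumerate}
\end{statement}

\begin{rem}{2.1}
The product family $Z\times X_z$ has the same fiber as $X$ and the same empty fixed point set, and its index is zero. So in these cases \emph{no} formula computes $2^{e-1}\ind(X)$ from the germ of the data along the fixed point set, even one which is also given the fiber. Taking the disjoint union with another family gives examples with fixed points. For $d=2$ the index is determined by its determinant line bundle, which thus has order $2^{(n+3)/2}$. This is $128$ in eleven dimensions.
\end{rem}

\begin{rem}{2.2}
For $d\le1$ the group $K(Z)$ has no torsion and the question does not arise. For $n=1$ the largest order of the index of a fixed point free family is $2^{\lfloor d/2\rfloor}$, attained by the example above. Indeed, $\tau$ then permutes the circles in each fiber freely. A defining map need only be constructed on the finite cover of $Z$ formed by these circles, and so it exists once $2e\ge d$. For odd $d$ we may first restrict to the $(d-1)$-skeleton, since this restriction is injective on~$K(Z)$.

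Two cases are left open. If $n=3$ and $d\equiv0,1\pmod4$ with $d\ge4$, then (iii) applied to $d-2$ shows that the optimal exponent is $e$ or $e-1$; we do not know which. And for $3\le n\le9$ we do not determine the optimal exponent among uncoupled spin Dirac operators.
\end{rem}

Our examples come from families with fixed points, by cutting the fixed points out in pairs. The lemma which permits this is a form of the relative index theorem~\cite{GL}, and the proof is that of Bunke~\cite{B}.

\begin{statement}{Lemma 2.3}
Let $X_0$ and $\Sph$ be families over $Z$ as in~\S1. Suppose that an invariant hypersurface $\Gamma$ divides $\Sph$ into invariant pieces $\Sph_+$ and~$\Sph_-$, and that neighborhoods of these pieces are embedded disjointly in~$X_0$, compatibly with the involutions, Clifford modules and lifts. Form $X$ by removing the interiors of $\Sph_\pm$ from $X_0$ and identifying the two copies of~$\Gamma$. Then
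\[
\ind(X_0)=\ind(X)+\ind(\Sph).
\]
\end{statement}

\begin{proof}
Deforming metrics and connections does not change the indices. So we may assume that $X_0$ contains two identical product collars $\Gamma\times[-1,1]$. Cutting both and regluing them crosswise gives $X\sqcup\Sph$. Choose a path $U(t)$ in $U(2)$ which is the identity near $t=-1$ and the transposition matrix near $t=1$. Apply $U(t)$ to the pair of restrictions of a section to the two collars. This defines a unitary isomorphism from sections over $X_0$ to sections over $X\sqcup\Sph$, which commutes with~$\ttw$. It intertwines the Dirac operators up to a term of order zero, and such a term does not affect the index.
\end{proof}

If we allow large $n$ and a coupling to a vector bundle, the lemma already identifies all indices of fixed point free families.

\begin{statement}{Proposition 2.4}
Suppose $a\in K(Z)$ and $2^ka=0$, where $k\ge1$. Then $a=\ind(X)$ for the family $X=Z\times S^{2k}\times S^1$, with the antipodal involution of~$S^{2k}$ and the spin Dirac operator coupled to a suitable vector bundle. Hence the indices of fixed point free families over $Z$ are precisely the 2-primary torsion elements of~$K(Z)$.
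\end{statement}

\begin{proof}
Give $S^{2k+1}\subset\RR^{2k+1}\oplus\RR$ the involution $(-1,1)$. Its uncoupled Dirac operator is invertible, so the two poles contribute $\pm2^{-k-1}$, with opposite signs, to the fixed-point formula. Let $\Delta$ be the Clifford module of $\RR^{2k+1}$. Glue the trivial bundles with fiber $\Delta$ on the two hemispheres by~$\gamma(v)$, $v\in S^{2k}$, to get a bundle~$V$. Since $\gamma(-v)=-\gamma(v)$, the involution lifts to~$V$, acting as $+1$ on the fiber at the north pole and as $-1$ at the south pole. The index coupled to $V$ is then $\pm2^{-k-1}(2^k+2^k)=\pm1$. Choose the sign of $\ttw$ so that it is~$1$. Let $V'$ be $V$ with the opposite lift; it gives index~$-1$.

Write $a=E_1-E_2$ with $E_1^{\oplus2^k}\cong E_2^{\oplus2^k}$, and couple $X_0=Z\times S^{2k+1}$ to the bundle $(E_1\otimes V)\oplus(E_2\otimes V')$. Then $\ind(X_0)=a$. Near each pole this bundle is isomorphic to one and the same equivariant bundle $E$ pulled back from~$Z$. Apply Lemma~2.3 with $\Sph=Z\times S^{2k+1}$ coupled to~$E$, whose Dirac operator is invertible. The last assertion now follows from Theorem~A.
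\end{proof}

For Theorem~B we need families of even dimensional manifolds with prescribed fixed point data. Fix $k\ge1$ and an integer~$q$, and let $H_0$ be $\Spin(2k)$ or $\Spin^c(2k)$. Let
\[
H\subset\Spin^c(2k)\times\{1,g\}
\]
be the subgroup generated by $H_0$ and $(i^q,g)$. An $H$-structure on a manifold $W$ amounts to the following data: a double cover $\widetilde W$ with an $H_0$-structure, and a lift $\tilde\rho$ of the deck transformation to the associated spin$^c$ structure, such that $\tilde\rho^2=1$ and $i^q\tilde\rho$ preserves the $H_0$-structure. Let $\theta\colon BH\to BO(2k)$ be the corresponding tangential structure, $\Cob$ its cobordism category, and $MT\theta$ the Thom spectrum of the negative of the tautological bundle. Since $H$ is compact and preserves orientation, the Thom isomorphism gives
\[
\pi_i(MT\theta)\otimes\QQ\cong H_{i+2k}(BH;\QQ)=0\qquad\text{for odd }i. \tag{2.5}
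\]

We quote two theorems. Recall that a map is \emph{acyclic} if its homotopy fibers have the integral homology of a point. Acyclic maps are homology isomorphisms and are preserved by homotopy pullback.

\begin{enumerate}
\item[(a)] \cite{GMTW} There is a weak equivalence $\Omega B\Cob\simeq\Omega^\infty MT\theta$.
\item[(b)] \cite[Theorem~1.5]{GR} Let $P$ be a nonempty object of~$\Cob$. Let $\mathcal N(P)\subset\Cob(\emptyset,P)$ be the space of null-bordisms $W$ for which $W\to BH$ is $k$-connected, and assume it is nonempty. Then the natural map from $\mathcal N(P)$ to the space of paths from $\emptyset$ to $P$ in $B\Cob$ becomes acyclic in the homotopy colimit over repeatedly gluing on $([0,1]\times P)\mathbin\#(S^k\times S^k)$.
\end{enumerate}
Statement~(b) holds for all $k\ge1$. It requires the $\theta$-structure on $S^k\times S^k$ to be admissible in the sense of~\cite{GR}. We use the one induced by the product of the bounding spin structures, which is admissible. Here is the parametrized form that we need.

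\begin{statement}{Lemma 2.6}
Let $Q\to A$ be a family of closed $(2k-1)$-dimensional $\theta$-manifolds over a connected finite complex. Suppose that one fiber bounds, and that the classifying map $A\to B\Cob$ is homotopic to the constant map at~$\emptyset$. Then there is a CW complex $\hat A$ and an acyclic map $p\colon\hat A\to A$ such that, over each finite subcomplex of~$\hat A$, the family $p^*Q$ bounds a family of compact connected $\theta$-manifolds.
\end{statement}

\begin{proof}
Give $S^{2k-1}$ the $\theta$-structure it has as the equator of~$S^{2k}$, and put $P_a=Q_a\sqcup S^{2k-1}$ for $a\in A$. Each $P_a$ bounds. Since $\theta$ is pulled back from a stable structure of finite type, surgery below the middle dimension~\cite{K} shows that $\mathcal N(P_a)$ is nonempty.

By the isotopy extension theorem the spaces $\mathcal N(P_a)$ are the fibers of a Serre fibration $\mathcal N\to A$. The spaces of paths from $\emptyset$ to~$P_a$ are the fibers of a fibration $\mathcal P\to A$, and there is a map $\mathcal N\to\mathcal P$ over~$A$. Stabilize by taking the connected sum with $S^k\times S^k$ in the component $[0,1]\times S^{2k-1}$, which does not vary with~$a$. This gives self-maps of $\mathcal N$ and $\mathcal P$ over~$A$. They commute with $\mathcal N\to\mathcal P$ up to the homotopy supplied by the 2-simplices of~$B\Cob$. We obtain a map of mapping telescopes $\mathcal N_\infty\to\mathcal P_\infty$ over~$A$. By~(b) it is acyclic on each fiber, and hence it is acyclic.

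The null-homotopy, followed by the morphisms $([0,1]\times Q_a)\sqcup D^{2k}$, is a section of~$\mathcal P$ and so of~$\mathcal P_\infty$. Let $\hat A$ be a CW model for the homotopy pullback of $\mathcal N_\infty\to\mathcal P_\infty$ along this section. Then $\hat A\to A$ is acyclic. A finite subcomplex of $\hat A$ maps into a finite stage of~$\mathcal N_\infty$, and so it carries a family of connected null-bordisms of $p^*Q\sqcup S^{2k-1}$. Cap off the sphere with a disk.
\end{proof}

\begin{proof}[Proof of Theorem B]
Write $n=2k+1$ and $j=\lfloor d/2\rfloor$, so that $e=k+j+1$. By Theorem~A it suffices to construct a fixed point free family with $\dim Z\le2j$ and $2^{k+j}\ind(X)\ne0$.

We shall build a family $Y$ of $2k$-manifolds with an involution having two fixed components. Their normal bundles will become isomorphic on a double cover $\widetilde Z\to Z$. The product of $Y$ with a circle bundle then has an orientation-reversing involution whose fixed points lie over~$\widetilde Z$, where they can be cancelled.

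\step{Step 1: The normal bundles}
We choose a product $R$ of complex projective spaces of real dimension $2j-2$, and a spin manifold~$F$, which is a point or~$S^2$. Put $q=k-\frac12\dim F$. Let $\lambda$ and $\mu$ denote the Hopf bundles on the factors $\CC P^{\bullet}$ and $S^2$ below. For a line bundle $L$ on an auxiliary space we define a complex bundle $N(L)$ of rank~$q$ over the product of that space with $R\times F$, by giving its dual.

In cases (ii) and (iii) let $R=\CC P^{j-1}$ and let $F$ be a point, and put
\[
N(L)^*=\lambda\oplus L\oplus\CC^{q-2}\quad\text{in case (ii)},\qquad
N(L)^*=\lambda\otimes L\quad\text{in case (iii)}.
\]
In case (i), for even $j$ let $R=\CC P^{j-2}\times S^2$ and let $F$ be a point. For odd $j$ let $R=\CC P^{j-1}$ and $F=S^2$. Either way $R\times F=\CC P^{2l}\times S^2$, with $q+2l+2=k+j$ and $q\ge4$. Put
\[
N(L)^*=\lambda\oplus\mu\oplus L\oplus(\lambda\mu L)^{-1}\oplus\CC^{q-4}.
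\]
This bundle has trivialized determinant, so it is spin.

Let $A=R\times S^2$. Let $\eta$ be the Hopf bundle on this new sphere and $u=\eta-1$, so that $\eta^m=1+mu$. The class $\Lambda(L)=\bigwedge^\bullet N(L)^*$ is invertible in rational $K$-theory. Write $\int_F$ for the index of the Dirac operator along~$F$; if $F=S^2$ it extracts, up to sign, the coefficient of $v=\mu-1$. Define $b\in K(R)\otimes\QQ$, independently of~$m$, by
\[
\int_F\bigl(\Lambda(1)^{-1}-\Lambda(\eta^m)^{-1}\bigr)=m\,b\,u. \tag{2.7}
\]
We claim that
\[
2^{k+j-1}\,b\notin K(R). \tag{2.8}
\]
Put $h=\lambda-1$ and $s=1+\lambda=2+h$. The coefficient of $h^i$ is $\pm2^{-i-1}$ in~$s^{-1}$, it is $\pm(i+1)2^{-i-2}$ in~$s^{-2}$, and it lies in $2^{-i-4}\ZZ$ for~$s^{-4}$. Multiplication by the unit $\lambda$ does not affect integrality.

In case (ii) we find $b=2^{-k}s^{-1}$, and the coefficient of $h^{j-1}$ gives~(2.8). In case (iii) we find $b=\lambda s^{-2}$. Here $k=1$ and $j$ is odd, and the coefficient of $h^{j-1}$ in $s^{-2}$ gives~(2.8). In case (i) put $w=mu$. Since $v^2=w^2=0$,
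\[
\Lambda(\eta^m)^{-1}=\frac{\lambda}{2^{q-2}s}\Bigl(1-\frac v2\Bigr)\Bigl(1-\frac w2\Bigr)
\Bigl(\frac1s+\frac{v+w-vw}{s^2}+\frac{2vw}{s^3}\Bigr).
\]
The coefficient of $vw$ is
\[
2^{-q}\bigl(\lambda s^{-2}-8\lambda^2s^{-4}\bigr)\in K(\CC P^{2l})\otimes\QQ .
\]
Up to sign this is $b$ when $F=S^2$, and it is the coefficient of $v$ in $b$ when $F$ is a point. Modulo integral classes, $\lambda s^{-2}$ has order exactly $2^{2l+2}$, while the order of $8\lambda^2s^{-4}$ divides $2^{2l+1}$. As $q+2l+2=k+j$, this proves~(2.8).

\step{Step 2: The even dimensional family}
Let $H_0=\Spin(2k)$ in case (i) and $H_0=\Spin^c(2k)$ otherwise. For $N=N(L)$ let $\Sigma(N)$ be the unit sphere bundle of $N\oplus\RR$ over $A\times F$, regarded as a family of $2k$-manifolds over~$A$. It inherits an $H_0$-structure from $TF\oplus N\oplus\RR$, with spinor bundle $S_F\otimes\bigwedge^\bullet N$. The involution $\rho=(-1,1)$ has the lift $\tilde\rho$ which acts on $\bigwedge^\bullet N$ by parity. Up to sign, $i^q\tilde\rho$ is the Clifford volume element of~$N$, so it preserves the $H_0$-structure. The equator divides $\Sigma(N)$ into hemisphere bundles $\Sigma_\pm(N)$. The quotient of the equator by $\rho$ is a family $P(N)$ of closed $(2k-1)$-dimensional $\theta$-manifolds.

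Put $N=N(1)$ and $N'=N(\eta^m)$, and let $\phi_m\colon A\to B\Cob$ classify
\[
Q=\overline{P(N)}\sqcup P(N').
\]
Over $R\times\{\mathrm{pt}\}$ this family bounds a family of cylinders. So the adjoint of $\phi_m$ maps $S^2$ into the component of the constant map $\emptyset$ in $\Map(R,B\Cob)$. By~(a), the second homotopy group of that component is $MT\theta^{-1}(R)$. It is a torsion group, by~(2.5) and because $R$ has only even cells. Now $\phi_m$ is obtained from $\phi_1$ by precomposing with a self-map of $S^2$ of degree~$m$. We can therefore fix $m\ge1$ so that $\phi_m$ is null-homotopic.

Lemma~2.6 provides an acyclic map $p\colon\hat A\to A$ and, over any finite subcomplex of~$\hat A$, a family $W$ of connected $\theta$-cobordisms from $P(N)$ to~$P(N')$. Set
\[
Y=\Sigma_+(N)\cup\widetilde W\cup\Sigma_-(N').
\]
This is a family of closed connected $2k$-manifolds with an $H_0$-structure, an involution~$\rho$, and a lift~$\tilde\rho$. The fixed point set consists of the two polar copies of~$F$. Let $\alpha(Y)$ be the index of the chiral Dirac operator of $Y$ on the $+1$-eigenspace of~$\tilde\rho$, minus its index on the $-1$-eigenspace.

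We compute $\alpha(Y)$ rationally by the Atiyah--Segal formula \cite[Theorem~2.12]{ASe}. The north pole contributes
\[
\pm\int_F\frac{\bigwedge^\bullet N}{\bigwedge^\bullet(N\oplus N^*)}=\pm\int_F\Lambda(1)^{-1}.
\]
The south pole contributes the same expression for~$N'$, with the opposite sign because the grading of the spinors is reversed there. By~(2.7),
\[
\alpha(Y)=\pm p^*(m\,b\,u)\quad\text{in rational $K$-theory}. \tag{2.9}
\]

We next make (2.9) exact. Add disjoint base points. The double suspension of $p$ is a homology isomorphism of simply connected complexes, so it has a homotopy inverse~$\sigma$. Given a finite subcomplex $A_1\subset\hat A$, choose a finite subcomplex $A_2\supset A_1$ whose double suspension contains the image of~$\sigma$, and also the image of a homotopy from $\sigma p|_{A_1}$ to the inclusion. Construct $Y$ over~$A_2$ and put $\alpha_0=\sigma^*\alpha(Y)\in K(A)$. Since $K(A)$ is torsion free, (2.9) shows that $mb\in K(R)$ and $\alpha_0=\pm mbu$. By the choice of~$A_2$,
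\[
\alpha(Y)|_{A_1}=p^*\alpha_0\quad\text{in }K(A_1). \tag{2.10}
\]

\step{Step 3: The parameter space}
Let $M=S^1\cup_{2m}e^2$ be the Moore space with fundamental group $\ZZ/2m$. Let $Z_0=R\times M$, a complex of dimension~$2j$, and map it to $A$ by collapsing the circle in~$M$. Then
\[
K(Z_0)=K(R)\oplus\bigl(K(R)/2mK(R)\bigr)u .
\]
The image of $2^{k+j}\alpha_0$ in this group vanishes only if $2^{k+j}mb\in2mK(R)$, which (2.8) excludes. The pullback of $\eta^m$ to $M$ is the flat line bundle with holonomy~$-1$, so it is trivial on the connected double cover $\widetilde M\to M$.

Let $\hat Z$ be a CW model for the homotopy pullback of $\hat A\to A\leftarrow Z_0$. The map $\hat Z\to Z_0$ is acyclic, so its double suspension has a cellular homotopy inverse. The image of this inverse lies in the double suspension of a finite subcomplex $Z\subset\hat Z$ of dimension at most~$2j$. Hence $K(Z_0)\to K(Z)$ is injective. Choose $A_1$ to contain the image of~$Z$, and pull $Y$ back to~$Z$. By~(2.10),
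\[
2^{k+j}\,\alpha(Y)\ne0\quad\text{in }K(Z). \tag{2.11}
\]
Let $\widetilde Z\to Z$ be the pullback of $\widetilde M\to M$. A trivialization of $\eta^m$ on $\widetilde Z$ gives an isomorphism $N\cong N'$ over $\widetilde Z\times F$. In case (i) it preserves the spin structures.

\step{Step 4: Cancelling the fixed points}
Let $C\to Z$ be the circle bundle associated to $\widetilde Z$ by the half turn $x\mapsto x+\frac12$ of~$\RR/\ZZ$, with the spin structure given by the framing $\partial/\partial x$. The reflection $x\mapsto-x$ commutes with the half turn, so it acts on~$C$. Its fixed point set is a copy of~$\widetilde Z$, with neighborhood $\widetilde Z\times(-\epsilon,\epsilon)$.

Put $X_0=Y\times_ZC$, with the product spin or spin$^c$ structure and the involution $\tau(y,x)=(\rho y,-x)$. Its spinor bundle is the pullback of that of~$Y$. If $\omega$ is the chirality operator of~$Y$, then
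\[
D_{X_0}=D_Y-i\omega\frac{\partial}{\partial x},\qquad
(\ttw\psi)(y,x)=\omega\tilde\rho\,\psi(\rho y,-x)
\]
satisfy~(1.1). The operator $D_{X_0}^2=D_Y^2-\partial^2/\partial x^2$ is invertible on the orthogonal complement of the spinor fields independent of~$x$. On those fields $D_{X_0}=D_Y$ and $\ttw=\omega\tilde\rho$. Therefore
\[
\ind(X_0)=\alpha(Y). \tag{2.12}
\]

A neighborhood of the fixed point set of $X_0$ is the disjoint union of $\Sigma_+(N)\times(-\epsilon,\epsilon)$ and $\Sigma_-(N')\times(-\epsilon,\epsilon)$, both pulled back to~$\widetilde Z$. Over $\widetilde Z$ we may replace $N'$ by~$N$. Let $\Sph$ be the unit sphere bundle of $N\oplus\RR\oplus\RR$ over $\widetilde Z\times F$, regarded as a family over~$Z$, with the involution $(-1,1,-1)$. It inherits a spin or spin$^c$ structure and a lift of the involution from the ambient bundle. It contains $\Sigma(N)\times(-\epsilon,\epsilon)$ as a collar of the equator on which the last coordinate vanishes. With the right choice of sign for the lift, its structure on this collar is the product structure used for~$X_0$.

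The hemisphere bundles $\Sph_\pm$ centered at $(0,\pm1,0)$ shrink equivariantly onto small neighborhoods of these poles, and so they embed disjointly in~$X_0$. Lemma~2.3 now produces a family $X\to Z$ without fixed points. It is spin in case (i) and spin$^c$ otherwise. Its fibers are connected, because $Y\times S^1$ is connected and we removed neighborhoods of submanifolds of codimension $2q+1\ge3$.

The fibers of $\Sph$ are sphere bundles over~$F$, and they acquire invariant metrics of positive scalar curvature when the spheres are made small. In the spin$^c$ cases $F$ is a point, and the determinant line bundle is flat along the fibers. The Lichnerowicz formula thus gives $\ind(\Sph)=0$. By Lemma~2.3 and~(2.12) we have $\ind(X)=\alpha(Y)$, and (2.11) completes the proof.
\end{proof}

\begin{thebibliography}{GMTW}

\bibitem[AB]{AB} M. F. Atiyah and R. Bott, \emph{A Lefschetz fixed point formula for elliptic complexes II. Applications}, Ann. of Math. \textbf{88} (1968), 451--491.

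\bibitem[ASe]{ASe} M. F. Atiyah and G. B. Segal, \emph{The index of elliptic operators II}, Ann. of Math. \textbf{87} (1968), 531--545.

\bibitem[AS1]{AS1} M. F. Atiyah and I. M. Singer, \emph{The index of elliptic operators I}, Ann. of Math. \textbf{87} (1968), 484--530.

\bibitem[AS2]{AS2} M. F. Atiyah and I. M. Singer, \emph{The index of elliptic operators IV}, Ann. of Math. \textbf{93} (1971), 119--138.

\bibitem[B]{B} U. Bunke, \emph{A $K$-theoretic relative index theorem and Callias-type Dirac operators}, Math. Ann. \textbf{303} (1995), 241--279.

\bibitem[F1]{F1} D. S. Freed, \emph{Two index theorems in odd dimensions}, Comm. Anal. Geom. \textbf{6} (1998), 317--329; arXiv:dg-ga/9601005.

\bibitem[F2]{F2} D. S. Freed, \emph{Index theory on Pin manifolds}, arXiv:2405.20464.

\bibitem[GMTW]{GMTW} S. Galatius, I. Madsen, U. Tillmann and M. Weiss, \emph{The homotopy type of the cobordism category}, Acta Math. \textbf{202} (2009), 195--239.

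\bibitem[GR]{GR} S. Galatius and O. Randal-Williams, \emph{Homological stability for moduli spaces of high dimensional manifolds. II}, Ann. of Math. \textbf{186} (2017), 127--204; arXiv:1601.00232.

\bibitem[G]{G} P. B. Gilkey, \emph{The eta invariant for even dimensional Pin$_c$ manifolds}, Adv. Math. \textbf{58} (1985), 243--284.

\bibitem[GL]{GL} M. Gromov and H. B. Lawson, \emph{Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Publ. Math. IH\'ES \textbf{58} (1983), 83--196.

\bibitem[HW]{HW} P. Ho\v rava and E. Witten, \emph{Heterotic and type I string dynamics from eleven dimensions}, Nuclear Phys. B \textbf{460} (1996), 506--524.

\bibitem[K]{K} M. Kreck, \emph{Surgery and duality}, Ann. of Math. \textbf{149} (1999), 707--754.

\bibitem[LW]{LW} K. Liu and Y. Wang, \emph{Rigidity theorems on odd dimensional manifolds}, Pure Appl. Math. Q. \textbf{5} (2009), 1139--1159.

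\bibitem[W]{W} Y. Wang, \emph{Chern--Connes character for the invariant Dirac operator in odd dimensions}, arXiv:math/0609063.

\bibitem[Wi]{Wi} E. Witten, \emph{Supersymmetry and Morse theory}, J. Differential Geom. \textbf{17} (1982), 661--692.

\end{thebibliography}

\end{document}
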